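\documentclass{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}

\begin{document}
\title[Polygon dissections and flag complexes]
{Polygon dissections and counterexamples to two conjectures on flag complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is a flag simplicial polytope whose $\gamma$-vector is not the $f$-vector of any flag complex. This disproves the flag form of the Nevo--Petersen conjecture. The polytope is built from the complex of dissections of a hexagon. We also construct a balanced, vertex decomposable flag complex whose $h$-vector is not the $f$-vector of any flag complex. This disproves a conjecture of Constantinescu and Varbaro.
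\end{abstract}

\maketitle

\section{Introduction and results}
\label{intro}

Our starting point is the paper \cite{Tz} by E. Tzanaki on the complexes $\Delta^m_W$ of $m$-divisible polygon dissections, which are the generalized cluster complexes \cite{FR} of types $A$ and $B$. She shows that these flag complexes are vertex decomposable and concludes that their $h$-vectors, formed by the generalized Narayana numbers, are $M$-sequences. That conclusion makes no use of flagness, and one would like to know what flagness adds. The following result, motivated by a conjecture of G. Kalai, gives a partial answer.

\begin{theorem}\cite{CCV}
The $h$-vector of a Cohen--Macaulay flag complex is the $h$-vector of a balanced Cohen--Macaulay complex. In particular, it is the $f$-vector of a simplicial complex.
\end{theorem}

In the other direction, the $f$-vector of any flag complex is the $h$-vector of a balanced, vertex decomposable flag complex \cite{CN,CV}. A. Constantinescu and M. Varbaro \cite{CV} conjectured that these two classes of vectors coincide. In Section \ref{CM} we give an explicit family of counterexamples.

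\begin{theorem}
\label{thmCM}
There is a balanced, vertex decomposable flag complex whose $h$-vector is not the $f$-vector of any flag complex.
\end{theorem}

The standard monomials of an Artinian quadratic monomial ideal form a flag complex, so we obtain the following corollary.

\begin{corollary}
There is a shellable flag complex such that no Artinian reduction of its face ring is defined by a quadratic Gr\"obner basis, in any coordinates.
\end{corollary}

For a flag sphere, such as $\Delta^1_W$, the $h$-vector is symmetric and the corresponding question concerns the $\gamma$-vector. \'S. Gal \cite{Ga} conjectured that this vector is nonnegative. E. Nevo and T. K. Petersen \cite{NP} proposed a combinatorial explanation, whose strongest form says that \emph{the $\gamma$-vector of a flag homology sphere is the $f$-vector of a flag complex}. This form is stated in \cite{NP} as a problem and is commonly called the Nevo--Petersen conjecture. It holds for Coxeter complexes and for the simplicial associahedra and cyclohedra \cite{NP}, and for the duals of flag nestohedra \cite{Ai}. More generally, N. Aisbett and V. Volodin \cite{AV} proved it for all spheres obtained from a cross-polytope by edge subdivisions. Our main result is that it fails, even for polytopes.

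\begin{theorem}
\label{main}
There is a flag simplicial polytope whose $\gamma$-vector is not the $f$-vector of any flag complex.
\end{theorem}

Suspension does not change the $\gamma$-vector, which gives the next corollary.

\begin{corollary}
The flag form of the Nevo--Petersen conjecture fails in every sufficiently large dimension.
\end{corollary}

The proof of Theorem \ref{main} has two parts. Proofs of special cases, as in \cite{AV}, construct a flag complex in which the $\gamma$-vectors of links are realized by induced subcomplexes. In Section \ref{hexagon} we show that no such compatible realization exists for a $4$-polytope with $13$ vertices, built from the dissections of a hexagon. This alone is not a counterexample, because an $f$-vector retains very little information about a complex. In Sections \ref{rigid} and \ref{end} we therefore enlarge the polytope, by joins and edge subdivisions, until \emph{any} flag complex with the right $f$-vector must contain a compatible realization. The main tool is an inequality which forces a connected graph to have large diameter when the two smallest roots of its independence polynomial are very close.

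Our polytope depends on parameters supplied by Hilbert's irreducibility theorem, and we give no bound on its dimension. Its $\gamma$-vector is nonnegative, so it is consistent with Gal's conjecture. We also leave open the weaker conjectures of \cite{NP}, in which the realizing complex need not be flag.

\section{Preliminaries}
\label{pre}

This section fixes notation and collects the standard facts used later.

\vspace{0.1in}
\noindent
{\bf $h$-vectors and $\gamma$-vectors.}
We write $\Delta\setminus v$ for a deletion, $\Delta/\sigma$ for a link and $\Delta*\Delta'$ for a join. A complex is \emph{flag} if its faces are the cliques of its graph. For a pure complex of dimension $d-1$ with $f_{i-1}$ faces of cardinality $i$, put
\[ h(\Delta)=\sum_i f_{i-1}t^i(1-t)^{d-i}. \]
Such a complex is \emph{balanced} if its graph is $d$-colorable. It is \emph{vertex decomposable} if it is $\{\emptyset\}$ or has a vertex $v$ with $\Delta\setminus v$ and $\Delta/v$ vertex decomposable. This property is preserved by joins and implies shellability \cite{PB}. If $\Delta\setminus v$ and $\Delta/v$ are pure of dimensions $d-1$ and $d-2$, then $\Delta$ is pure and
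\begin{equation}
\label{shed}
h(\Delta)=h(\Delta\setminus v)+t\,h(\Delta/v).
\end{equation}

By a \emph{flag polytope} we mean a flag complex which is the boundary complex of a simplicial polytope. This class is closed under links, joins and stellar subdivisions of edges. For a flag polytope of dimension $d-1$ as a complex, the polynomial $\gamma(\Delta)=\sum_i\gamma_it^i$ is defined by $h(\Delta)=\sum_i\gamma_it^i(1+t)^{d-2i}$. We have $\gamma_0=1$ and $\gamma_1=f_0-2d$. The polynomial $\gamma$ is multiplicative under joins, and the subdivision $\Delta'$ of an edge $e$ satisfies \cite{Ga}
\begin{equation}
\label{subdiv}
\gamma(\Delta')=\gamma(\Delta)+t\,\gamma(\Delta/e).
\end{equation}

\vspace{0.1in}
\noindent
{\bf Independence polynomials.}
Let $K$ be a finite simple graph whose vertices $p$ have weights $\omega(p)$. Let $I(K)$ be the sum, over all independent sets, of the product of the weights. With $N(p)$ and $N[p]$ denoting the open and closed neighborhoods,
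\begin{equation}
\label{rec}
I(K)=I(K-p)+\omega(p)\,I(K-N[p]).
\end{equation}
Unless other weights are specified, all weights equal $t$. The $f$-vectors of flag complexes are then exactly the coefficient vectors of the polynomials $I(K)$. Among the roots of $I(K)$ of smallest modulus there is a negative real one; see \cite{Sh,SS}.

\begin{definition}
A polynomial in $t$ and in variables $z_v$, $v\in S$, is \emph{graphic} if it equals $I(K)$ for a graph which has exactly one vertex $p_v$ of weight $z_v$ for each $v\in S$, and whose other vertices have weight $t$. The vertices $p_v$ are called \emph{marked}.
\end{definition}

The next lemma goes back to Shearer \cite{Sh}; see also \cite{SS}.

\begin{lemma}
\label{positive}
Suppose that the weights are nonpositive continuous functions on $[0,\tau)$ which vanish at $0$, and that $I(K)$ has no zero on this interval. Then $0<I(H)\le I(H')\le1$ on $[0,\tau)$ for all induced subgraphs $H'\subseteq H$ of $K$.
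\end{lemma}

\begin{proof}
By (\ref{rec}), the weak inequalities hold as long as all $I(H)$ are nonnegative. Hence no $I(H)$ vanishes before $I(K)$ does.
\end{proof}

We also need a form of the classical count of triangles in terms of degrees.

\begin{lemma}
\label{degrees}
If $I(K)=\prod_i(1+\beta_it)$, then for every real $n$
\[ \sum_{p\in K}(\deg p+1-n)^2\le\sum_i\beta_i(\beta_i-n)^2. \]
\end{lemma}

\begin{proof}
Let $K$ have $a$ vertices, $e$ edges and $T$ triangles, and let $P=\sum_p\binom{\deg p}{2}$. The first coefficients of $I(K)$ are $1$, $a$, $\binom a2-e$ and $\binom a3-e(a-2)+P-T$. Newton's identities give $\sum\beta_i=a$, $\sum\beta_i^2=\sum_p(\deg p+1)$ and
\[ \sum\beta_i^3=\sum_p(\deg p+1)^2+P-3T. \]
It remains to note that $P\ge3T$.
\end{proof}

\noindent
{\bf Paths.}
Define $\pi_0=0$, $\pi_1=1$ and $\pi_{k+1}=\pi_k+t\pi_{k-1}$. A path with $k$ vertices has independence polynomial $\pi_{k+2}$. We embed $\ZZ[t]$ in $\ZZ[\lambda]$ by $t=\lambda^2-\lambda$. A bar denotes the automorphism $\lambda\mapsto1-\lambda$, which fixes $t$ and all other variables. With $\mu=2\lambda-1$ we have
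\begin{equation}
\label{binet}
\mu\,\pi_k=\lambda^k-\bar\lambda^k .
\end{equation}
The following consequence of Gauss's lemma will be used several times:
\begin{equation}
\label{gauss}
\begin{array}{c}
\text{if $G,H\in\ZZ[\lambda]$, $G(1)=1$ and $0<H(2)<G(2)$,}\\
\text{then $G$ does not divide $H$ in $\QQ[\lambda]$.}
\end{array}
\end{equation}
Note that $t=2$ and $\mu=3$ at $\lambda=2$.

\vspace{0.1in}
\noindent
{\bf Hilbert's irreducibility theorem} \cite[Chapter 9]{La}{\bf .}
Given finitely many irreducible polynomials in $\QQ[\lambda,n_1,\ldots,n_k]$ of positive degree in $\lambda$, there are arbitrarily large positive integers $n_1,\ldots,n_k$ at which all of them remain irreducible in $\QQ[\lambda]$.

\section{Cohen--Macaulay flag complexes}
\label{CM}

In this section we prove Theorem \ref{thmCM}. The construction is a variation on the whiskering of \cite{CN,CV}.

Let the index $i$ run through $\ZZ/5=\{0,\ldots,4\}$, and fix $c:\ZZ/5\to\{1,2,3\}$ with $c(i)\ne c(i+1)$ for all $i$. For a positive integer $M$ put $D_i=2^iM$, $D_J=\sum_{i\in J}D_i$ and $D=31M$. Take the disjoint union of the cliques
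\[ \{x_1,x_2,x_3\},\qquad \{s_i,s_i'\},\qquad \{p_i,p_i'\},\qquad \{y_{ij},y_{ij}'\}\quad(1\le j\le D_i), \]
and add the edges $s_is_{i+2}$, $s_ix_{c(i)}$, $p_is_i$ and $p_iy_{ij}$. Let $\Delta_M$ be the flag complex of independent sets of this graph.

\begin{lemma}
The complex $\Delta_M$ is balanced and vertex decomposable, and
\begin{equation}
\label{hM}
h(\Delta_M)=\sum_{J\subseteq\ZZ/5}t^{|J|}(1+t)^{D-D_J}h_J,\qquad h_J=\sum_U t^{|U|}\bigl(1+(2-|U|)t\bigr),
\end{equation}
where $U$ runs through the sets $\emptyset$, $\{i\}$ and $\{i,i+1\}$ which are disjoint from $J$.
\end{lemma}

\begin{proof}
At each of the vertices $p_i$, and then at each remaining $s_i$, pass either to the deletion or to the link. Suppose that the link is taken at $p_i$ for $i\in J$ and at $s_i$ for $i\in U$. The pairs $(J,U)$ that occur are those in (\ref{hM}).

The resulting complex is a join of sets of points, one set for each clique that contains no chosen vertex. These sets are nonempty, since the primed vertices of those cliques survive and so do $3-|U|\ge1$ of the vertices $x_k$. Hence this complex is vertex decomposable, its facets have $D+11-|J|-|U|$ elements, and its $h$-polynomial is $(1+t)^{D-D_J}(1+(2-|U|)t)$. Now work backwards using (\ref{shed}). The $D+11$ cliques are the color classes.
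\end{proof}

\noindent
{\em Proof of Theorem \ref{thmCM}.}
We show that $h(\Delta_M)$ is not graphic for large $M$. Suppose that $h(\Delta_M)=I(K)$ for infinitely many $M$. By (\ref{hM}), the graph $K$ has $D+12$ vertices and an independent set of size $D+2$. Let $C$ consist of the other ten vertices. For $U\subseteq C$ let $\nu(U)$ be the number of neighbors of $U$ outside $C$. Then
\begin{equation}
\label{cover}
\sum_{U\subseteq C\text{ independent}}t^{|U|}(1+t)^{2-\nu(U)}=\sum_Jt^{|J|}(1+t)^{-D_J}h_J.
\end{equation}

Pass to a subsequence along which the graph on $C$ is fixed and each difference of two of the numbers $\nu(U)$, $D_J$ is constant or diverges. Group these numbers into classes with constant differences. Both sides of (\ref{cover}) are Laurent polynomials in $1+t$, so for large $M$ the identity holds separately in each class. No class can cancel, since all terms are positive at $t=1$. Thus each independent $U\subseteq C$ satisfies $\nu(U)=D_J+O(1)$ for a unique $J$, and we say that $U$ has type $J$.

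Comparing lowest powers of $t$, we see that there is exactly one set of type $J$ and size $|J|$, and no smaller one. So for each $i$ exactly one vertex $q_i\in C$ has type $\{i\}$, and the other vertices of $C$ have type $\emptyset$. A set of type $\ZZ/5$ must contain all the $q_i$. Therefore the $q_i$ are pairwise nonadjacent and their neighborhoods $N_i$ overlap in $O(1)$ vertices. It follows that every $U$ has type $\{i:q_i\in U\}$. With $K'=K-\{q_0,\ldots,q_4\}$, the identity for type $J$ now reads
\[ I\Bigl(K'-\bigcup_{i\in J}N_i\Bigr)=(1+t)^{D-D_J}h_J. \]

The linear coefficients show that the sets $N_i$ are disjoint and that exactly two vertices $x,x'$ of $K'$ lie outside them. Take for $J$ the complements of $\emptyset$, $\{i\}$ and $\{i,i+1\}$. Then $h_J$ equals $1+2t$, $1+3t+t^2$ and $1+4t+3t^2$, the independence polynomials of the paths with one, two and three edges.

In the first case we find that $xx'$ is an edge. In the second, $\{x,x'\}\cup N_i$ spans exactly two edges, and these meet, since two disjoint edges give a different polynomial. So exactly one edge joins $N_i$ to $\{x,x'\}$; call its endpoint there $c'(i)$. In the third case $\{x,x'\}\cup N_i\cup N_{i+1}$ spans only the three edges already found. They do not form a star, whose polynomial is $1+4t+3t^2+t^3$. Hence $c'(i)\ne c'(i+1)$ for all $i$. This is a proper $2$-coloring of a $5$-cycle, which is impossible. $\qed$

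\section{Dissections of a hexagon}
\label{hexagon}

For a flag polytope $\Delta$ and a set $S$ of its vertices, define
\[ F_{\Delta,S}=\sum_{\sigma\in\Delta,\ \sigma\subseteq S}\gamma(\Delta/\sigma)\prod_{v\in\sigma}z_v. \]
In particular $F_{\Delta,\emptyset}=\gamma(\Delta)$. In this section we find a pair $(\Delta,S)$ for which this polynomial is not graphic, and an operation which removes a vertex from $S$.

The vertices of the complex $\Delta^1_{A_3}$ are the nine diagonals of a hexagon, and its faces are the noncrossing sets of diagonals. Put
\[ (a_1,a_2,a_3)=(35,13,15),\quad (b_1,b_2,b_3)=(26,46,24),\quad (q_1,q_2,q_3)=(14,25,36). \]
The edges of $\Delta^1_{A_3}$ are $a_ib_i$ and, for $i\ne j$, the pairs $a_ia_j$, $b_ib_j$, $q_ia_j$ and $q_ib_j$. Consider the two induced $5$-cycles
\[ E=(a_1,a_2,b_2,b_3,q_2),\qquad E'=(a_2,a_1,b_1,b_3,q_1). \]
The first separates $\{a_3,q_1\}$ from $\{b_1,q_3\}$, and the second separates $\{a_3,q_2\}$ from $\{b_2,q_3\}$. Add four vertices $c_+,c_-,c_+',c_-'$, with the edges $c_+c_-$ and $c_+'c_-'$. Join $c_+$ and $c_-$ to all vertices of $E$, and $c_+'$ and $c_-'$ to all vertices of $E'$. Finally, join
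\[ c_+\text{ to }a_3,q_1;\qquad c_-\text{ to }b_1,q_3;\qquad c_+'\text{ to }a_3,q_2;\qquad c_-'\text{ to }b_2,q_3. \]
Let $\Omega$ be the clique complex of this graph, and let $V$ be its set of $13$ vertices.

\begin{proposition}
\label{omega}
The complex $\Omega$ is a flag polytope. The polynomial $F_{\Omega,V}$ has nonnegative coefficients and is not graphic.
\end{proposition}

\begin{proof}
In the hyperplane $x_1+x_2+x_3=0$ of $\RR^4$, the inequalities
\[ x_i+x_4\le1,\qquad x_i-x_4\le1,\qquad x_i\ge-1\qquad(i=1,2,3) \]
define a simple polytope $P$ dual to $\Delta^1_{A_3}$; they correspond to $a_i$, $b_i$ and $q_i$. Its vertices are $(0,0,0,\pm1)$, $(\frac12,\frac12,-1,\pm\frac12)$ and $(1,0,-1,0)$, up to permuting the first three coordinates.

The function $g=x_3-x_1+x_4$ is positive at the seven vertices on the facets $a_3$ and $q_1$, and negative at the other seven. The same holds for $g'=x_3-x_2+x_4$ and the facets $a_3$ and $q_2$. Since $|g|,|g'|\le2$ on $P$, the set
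\[ \{(x,s):x\in P,\ |g'(x)|-3\le s\le3-|g(x)|\} \]
is a simple $4$-polytope dual to $\Omega$. Counting vertices and edges gives $\gamma(\Omega)=1+5t+2t^2$. The links of nonempty faces are flag spheres of dimension at most two, so their $\gamma$-vectors are nonnegative as well.

Suppose that $F_{\Omega,V}=I(K)$. Then $K$ has five unmarked vertices. Let $X_v$ be the set of those not adjacent to $p_v$. For a face $\sigma$, the coefficient of $t\prod_{v\in\sigma}z_v$ gives
\[ \Bigl|\bigcap_{v\in\sigma}X_v\Bigr|=\gamma_1(\Omega/\sigma)=f_0(\Omega/\sigma)-2(4-|\sigma|). \]
This number is $0$ for every triangle. The other values we need are
\[
\begin{array}{c|ccc|cc|cccccc}
\sigma & a_1 & a_2 & a_1a_2 & c_+c_- & c_+'c_-' & b_1 & b_2 & b_3 & b_1b_2 & b_1b_3 & b_2b_3\\ \hline
f_0(\Omega/\sigma) & 9&9&6&5&5&8&8&9&4&5&5\\
\gamma_1(\Omega/\sigma) & 3&3&2&1&1&2&2&3&0&1&1
\end{array}
\]

Thus exactly one unmarked vertex $u$ lies outside $X_{a_1}\cup X_{a_2}$. The set $X_{c_+}\cap X_{c_-}$ has one element, and it is disjoint from $X_v$ for all $v\in E$, because $c_+c_-v$ is a triangle. Since $a_1,a_2\in E$, this element is $u$. Since $b_2,b_3\in E$, we get $u\notin X_{b_2}\cup X_{b_3}$. The same argument with $E'$ gives $u\notin X_{b_1}$. However,
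\[ |X_{b_1}\cup X_{b_2}\cup X_{b_3}|=2+2+3-0-1-1+0=5, \]
a contradiction.
\end{proof}

\begin{remark}
{\rm The vertex $a_3$ can be removed from $\Omega$ by undoing an edge subdivision. The resulting flag $3$-sphere has $12$ vertices, and should be compared with the exceptional sphere found by Venturello \cite{Ve} in answer to a different question.}
\end{remark}

Let $w$ be a new variable and put $y_k=\pi_{k+1}+w\pi_k$, so that $y_{k+1}=y_k+ty_{k-1}$. For $F=A+zB$, where $A$ and $B$ do not involve $z$, define
\begin{equation}
\label{Q}
Q_k(F)=A\,y_{k+1}^2+tB\,y_ky_{k+1}+tA\,y_k^2 .
\end{equation}
Let $Q_{k,n}(F)$ be the result of the substitution $w=nt$. For graphs, this operation makes the vertex of weight $z$ a corner of a new triangle, and attaches to each of the other two corners a long path ending in a clique of size $n$. It can also be carried out on polytopes.

\begin{lemma}
\label{operation}
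Let $\Delta$ be a flag polytope, $v\in S$, $z=z_v$ and $k,n\ge1$. There is a flag polytope $\Delta'$ with $F_{\Delta',S\setminus\{v\}}=Q_{k,n}(F_{\Delta,S})$.
\end{lemma}

\begin{proof}
Put $w=nt$. We first construct flag polytopes $\Sigma_j$ with vertices $e_j$ such that $\gamma(\Sigma_j)=y_j$ and $\gamma(\Sigma_j/e_j)=y_{j-1}$. Let $\Sigma_1$ be an $(n+4)$-gon and $e_1$ any vertex. To obtain $\Sigma_{j+1}$, suspend $\Sigma_j$ with two new vertices $c$ and $e_{j+1}$, and subdivide the edge $ce_j$. The required equalities follow from (\ref{subdiv}).

Now suspend $\Delta*\Sigma_k*\Sigma_{k+1}$ with two new vertices, one of them called $c$, and subdivide the edges $cv$, $ce_k$ and $ce_{k+1}$ in turn. Call the result $\Delta'$. Subdividing an edge at $c$ does not change the isomorphism type of the link of another edge at $c$. So (\ref{subdiv}) gives, with $A=\gamma(\Delta)$ and $B=\gamma(\Delta/v)$,
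\[ \gamma(\Delta')=(A+tB)\,y_ky_{k+1}+tA\,(y_{k-1}y_{k+1}+y_k^2), \]
which equals (\ref{Q}). For a face $\sigma\subseteq S\setminus\{v\}$, the link $\Delta'/\sigma$ arises in the same way from $\Delta/\sigma$. If $\sigma\cup\{v\}$ is not a face, the first subdivision is omitted and $B$ is replaced by $0$.
\end{proof}

\section{Recovering a marked vertex}
\label{rigid}

Call a polynomial in $t$ and the variables $z_v$ \emph{admissible} if it has nonnegative integer coefficients, has degree at most one in each $z_v$, and contains the monomial $1$ and each monomial $z_v$ with coefficient $1$. The polynomial $F_{\Omega,V}$ is admissible, and $Q_{k,n}$ preserves admissibility. Given positive integers $N_v$, a star denotes the substitution $z_v=N_vt$ in all variables $z_v$ present. The aim of this section is the following proposition.

\begin{proposition}
\label{key}
Let $F=A+zB$ be admissible and not graphic. Put $d=\mu A+tB$, and suppose that $d^*$ is irreducible in $\QQ[\lambda]$. Then there are $L\ge1$ and $n_0$ such that $Q_{L,n}(F)$ is not graphic whenever $n\ge n_0$ and $Q_{L,n}(F)^*$ is irreducible in $\QQ[t]$.
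\end{proposition}

We begin with the inequality that produces a long path. Write $Z_H(x)$ for the value of $I(H)$ at $t=-x$.

\begin{lemma}
\label{repel}
Let $x_0$ be the smallest positive root of $Z_K$, and let $p,q$ be vertices at finite distance $\delta\ge2$. Then
\[ x_0^2\,Z_{K-N[p]-N[q]}(x_0)\le x_0^{-(\delta+1)/2}\cdot x_0|Z_K'(x_0)|. \]
\end{lemma}

\begin{proof}
Let $0<x<x_0$, so that Lemma \ref{positive} applies. For an induced subgraph $H$ containing $q$, put $R_H=Z_H/Z_{H-q}$. For any other vertex $r$ of $H$, repeated use of (\ref{rec}) gives
\[
(R_{H-r}-R_H)\,Z_{H-q}=
\begin{cases}
x^2\,Z_{H-N[r]}\,Z_{H-N[q]}\,/\,Z_{H-r-q} & \text{if }r\in N(q),\\
x\,Z_{H-N[r]-q}\,(R_{H-N[r]}-R_{H-r}) & \text{otherwise.}
\end{cases}
\]
By induction on $|H|$, deleting vertices other than $q$ cannot decrease $R_H$. We claim that if $r$ is at distance $j$ from $q$ in $H$, then
\[ (R_{H-r}-R_H)\,Z_{H-q}\ge x^{j+1}Z_{H-r-q}. \]
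For $j=1$ this follows from the first case and Lemma \ref{positive}. For $j\ge2$ let $r'$ be the next vertex on a shortest path from $r$ to $q$. By induction, $R_{H-N[r]}-R_{H-r}\ge R_{H-r-r'}-R_{H-r}\ge x^j$, and the second case proves the claim.

Taking $H=K$ and $r=p$, and letting $x$ tend to $x_0$, we obtain
\[ Z_{K-p}\,Z_{K-q}\ge x_0^{\delta+1}Z_{K-p-q}^2\qquad\text{at }x_0. \]
Since $-Z_K'=\sum_rZ_{K-N[r]}$, at $x_0$ we have $Z_{K-p}=x_0Z_{K-N[p]}\le x_0|Z_K'|$, and similarly for $q$. Finally, inclusion--exclusion gives
\[ x_0^2Z_{K-N[p]-N[q]}=Z_K-Z_{K-p}-Z_{K-q}+Z_{K-p-q}\le Z_{K-p-q}. \qedhere \]
\end{proof}

\begin{lemma}
\label{shape}
Let $A,B\in\ZZ[t]$ have constant term $1$, let $\alpha$ be the linear coefficient of $A$, and fix $L\ge6$. If $n$ is large enough, then every connected graph $K$ with $I(K)=Q_{L,n}(A+zB)$ has vertices $p,q$ such that
\begin{enumerate}
\item[(i)] both have degree at least $n/2$, and their distance is at least $2L-5$;
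\item[(ii)] at most $2L+\alpha$ vertices are at distance more than $2$ from both.
\end{enumerate}
\end{lemma}

\begin{proof}
All estimates in this proof are for fixed $L$ and $n\to\infty$. Write
\[ I(K)=\Phi_0+nt\,\Phi_1+n^2t^2\Phi_2, \]
where the $\Phi_i\in\ZZ[t]$ do not depend on $n$. Their constant terms are $1,2,1$, and the linear coefficient of $\Phi_2$ is $2L+\alpha$. Thus $K$ has $2n+O(1)$ vertices, and $Z_K(\xi/n)\to(1-\xi)^2$ locally uniformly. In the factorization $I(K)=\prod(1+\beta_it)$, the two largest numbers $\beta_1,\beta_2$ are therefore asymptotic to $n$, and the product of the remaining factors tends to $\Phi_2$. In particular $x_0\sim1/n$ and $x_0^2Z_K''(x_0)\to2$.

At $t=-1/\beta_1$ or $t=-1/\beta_2$, the vanishing of (\ref{Q}) gives $|y_{L+1}|=O(n^{-1/2})|y_L|$. Together with the identity
\[ y_{L+1}\pi_L-y_L\pi_{L+1}=-(-t)^L, \]
this shows that $y_L$ and $y_{L+1}$ are $O(n^{-L})$ at these points. Since $y_L=\pi_{L+1}+nt\pi_L$, we get $\beta_1,\beta_2=n+O(1)$. Differentiating (\ref{Q}), we also get $x_0|Z_K'(x_0)|=O(n^{-L})$.

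The number $x_0^2Z_K''(x_0)$ is the sum of $x_0^2Z_{K-N[p]-N[q]}(x_0)$ over all ordered pairs of distinct nonadjacent vertices. Each term is at most $x_0^2$. By Lemma \ref{repel}, a pair at distance at most $2L-6$ contributes $O(n^{-5/2})$, so all such pairs together contribute $o(1)$. Hence at least $n^2$ ordered pairs are at distance at least $2L-5$.

Lemma \ref{degrees} gives
\[ \sum_r(\deg r+1-n)^2\le(2L+\alpha+o(1))\,n^2. \]
Consequently at most $2L+\alpha$ vertices have degree at most $n^{3/4}$, and all but $O(n^{2/3})$ vertices have degree within $n^{2/3}$ of $n$. Choose $p,q$ of the latter kind at distance at least $2L-5$. Their neighborhoods are disjoint and cover all but $O(n^{2/3})$ vertices. So every vertex of degree greater than $n^{3/4}$ is within distance $2$ of $p$ or $q$.
\end{proof}

The next lemma shows that the operation $Q_k$ can be undone as long as $w$ remains a variable.

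\begin{lemma}
\label{retract}
Let $F=A+zB$ be admissible and $k\ge0$. Suppose that $Q_k(F)=I(G)$, where $G$ is connected and has two vertices $x,x'$ of weight $w$, one vertex of weight $z_v$ for each variable $z_v$ of $A$, and all other weights equal to $t$. Then $F$ is graphic.
\end{lemma}

\begin{proof}
The monomials $w^2$ and $w^2z_v$ occur in $Q_k(F)$. So $x$ and $x'$ are adjacent neither to each other nor to a marked vertex. Put $G'=G-x-x'$, $N=N(x)$ and $N'=N(x')$; the sets $N$ and $N'$ are nonempty. The coefficients of $1$, $w$ and $w^2$ in $I(G)$ are
\[ I(G'),\qquad I(G'-N)+I(G'-N'),\qquad I(G'-N-N'). \]

Let $k\ge1$, and let $\alpha$ be the coefficient of the monomial $t$ in $A$. By (\ref{Q}), the coefficients of $t$ in these three polynomials are $\alpha+2k+2$, $2\alpha+4k+2$ and $\alpha+2k$. Hence $|N|+|N'|=|N\cup N'|=2$, so $x$ and $x'$ are leaves with distinct neighbors. Deleting them and giving their neighbors weight $t/(1+w)$ divides $I(G)$ by $(1+w)^2$. On the other hand,
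\[ y_j(w)=(1+w)\,y_{j-1}\bigl(t/(1+w)\bigr)\qquad(j\ge1). \]
So $G'$, with weight $w$ on these two neighbors, satisfies the hypothesis for $k-1$.

We may therefore assume that $k=0$. The three polynomials are then $A+tB+tA$, $2A+tB$ and $A$. Now $|N|+|N'|=3$ and $|N\cup N'|=2$, say $N=\{q,q'\}$ and $N'=\{q'\}$. The graph $H=G'-q'$ satisfies $I(H-q)=A$ and $I(H)=A+tB$. By (\ref{rec}), $I(H-N[q])=B$. Giving $q$ the weight $z$ yields the polynomial $F$.
\end{proof}

\noindent
{\em Proof of Proposition \ref{key}.}
Suppose the conclusion fails. Then for every $L\ge6$ we can choose $n\ge L$ such that $Q_{L,n}(F)$ is graphic, $Q_{L,n}(F)^*$ is irreducible, and Lemma \ref{shape} applies to $A^*$ and $B^*$. We let $L\to\infty$, passing to subsequences as needed; ``bounded'' means independently of $L$. We will deduce that $F$ is graphic.

Take a graph realizing $Q_{L,n}(F)$ and replace each marked vertex $p_v$ by a clique of $N_v$ marked twins, each of weight $z_v/N_v$. This does not change its polynomial. Call the resulting graph $K$. The substitution $*$ makes all weights equal to $t$, so irreducibility implies that $K$ is connected. Note also that $d^*(1)=1$, and that $\deg d^*\ge2$ because $\mu A^*$ has odd degree in $\lambda$ while $tB^*$ has positive even degree.

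\smallskip
\emph{Step 1: blocks.} Let $p,q$ be as in Lemma \ref{shape}, and fix a shortest path $\Gamma$ between them, of length $\delta$. By (i) and (ii), $\delta-2L$ is bounded, and only boundedly many vertices outside $\Gamma$ are at distance more than $2$ from both $p$ and $q$.

Define the height of a vertex to be its distance from $p$. Call a height special if it is $0$, $\delta$, or the height of a marked vertex or of a vertex outside $\Gamma$. The number of special heights is bounded. We may assume that each gap between consecutive special heights is constant or tends to infinity. For each gap $(i,j)$ of the second kind, remove the vertices of heights $i+2,\ldots,j-2$. These form a path of unmarked vertices of degree two.

Thus $K$ consists of connected \emph{blocks} $D_0,\ldots,D_r$, with $r\ge1$, joined in series by paths with $\ell_1,\ldots,\ell_r\to\infty$ vertices. The vertices of a block adjacent to these paths are its \emph{ports}; they are unmarked and lie on $\Gamma$. The end blocks $D_0\ni p$ and $D_r\ni q$ have at least $n/2$ vertices each. Every inner block has bounded size, has two distinct ports, and contains a marked vertex or a vertex outside $\Gamma$. We may assume that the inner blocks and the number $\sum\ell_i-2L$ do not depend on $L$.

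The independence number of $K$ is $\deg Q_{L,n}(F)^*\le L+O(1)$, and the interiors of the paths contain $L-O(1)$ independent vertices. So the end blocks have bounded independence numbers.

\smallskip
\emph{Step 2: a factorization.} For an inner block $D_i$, let $\phi_i(\xi,\xi')$ be the sum of the weights of its independent sets, where a set receives an extra factor $\xi$ if it omits the first port and an extra factor $\xi'$ if it omits the second. Define $\phi_0(\xi)$ and $\phi_r(\xi)$ in the same way with one port. If an independent set contains $j$ of the two ports next to the $i$-th path, that path contributes $\pi_{\ell_i+2-j}$. By (\ref{binet}),
\begin{equation}
\label{transfer}
\mu^rI(K)=\sum_{\xi\in\{\lambda,\bar\lambda\}^r}\pm\,\xi_1^{\ell_1}\cdots\xi_r^{\ell_r}\,\phi_0(\xi_1)\,\phi_1(\xi_1,\xi_2)\cdots\phi_r(\xi_r),
\end{equation}
with one minus sign for each $\bar\lambda$. On the other hand, put $\vartheta=\lambda+w$. Then $\mu y_k=\lambda^k\vartheta-\bar\lambda^k\bar\vartheta$, and therefore
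\begin{equation}
\label{target}
\mu^2Q_L(F)=\lambda^{2L+1}d\,\vartheta^2+(-t)^{L+1}B\,\vartheta\bar\vartheta+\bar\lambda^{2L+1}\bar d\,\bar\vartheta^2 .
\end{equation}
For $w=nt$ we have $\vartheta=\lambda\theta$, where $\theta=1+n(\lambda-1)$.

Write $\phi_i$ for the value when all arguments equal $\lambda$. Reduce (\ref{transfer}) and (\ref{target}) modulo $\bar\lambda^m$, where $m=\min(L,\ell_1,\ldots,\ell_r)$. One term survives in each. After cancelling a common power of $\lambda$, we get a congruence between polynomials of bounded degree in $\lambda$. Since $m\to\infty$, it is an equality for large $L$:
\begin{equation}
\label{factor}
\mu^2\,\lambda^{\ell_1+\cdots+\ell_r}\,\phi_0\phi_1\cdots\phi_r=\mu^r\,\lambda^{2L+3}\,\theta^2d .
\end{equation}
In particular, $d^*$ divides $\phi_i^*$ for exactly one block $D_i$, which we call $D$. For large $n$, the polynomial $\theta$ divides no $\phi_i^*$ of an inner block, since these polynomials are fixed.

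\smallskip
\emph{Step 3: $D$ is the only inner block.} First, every marked vertex lies in $D$. Otherwise the twins of some $p_v$ all lie in another block. Substitute $z_v=0$ and $z_u=N_ut$ for $u\ne v$ in (\ref{factor}). The factor of $D$ is still divisible by $d^*$, so $d^*$ divides the resulting specialization of $d$. At $\lambda=2$ this specialization is positive and smaller than $d^*$, by admissibility. This contradicts (\ref{gauss}).

Next, let $D_i$ be an inner block with a vertex outside $\Gamma$. We claim that $\phi_i^*$ vanishes at some $\lambda\in(\frac12,1)$. The polynomial $\lambda^{-2}\phi_i^*$ is the independence polynomial of $D_i$ with weight $t/\lambda=\lambda-1$ on the ports and weight $t$ elsewhere. With these weights, a subpath of $\Gamma\cap D_i$ with exactly one port has as its polynomial a power of $\lambda$, and the whole path $\Gamma\cap D_i$ has $\mu$ times a power of $\lambda$. At $\lambda=\frac12$, the whole path thus has value $0$. Every proper subpath has positive value there, since also $\pi_k(-\frac14)=k/2^{k-1}$.

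By (\ref{rec}), the subgraph induced by $\Gamma\cap D_i$ and one adjacent vertex has a negative value at $\lambda=\frac12$. Lemma \ref{positive}, with $\lambda$ decreasing from $1$, now proves the claim. The root so obtained is not a root of $\lambda$, $\mu$ or $\theta$. By (\ref{factor}) it is a root of the irreducible polynomial $d^*$, so $D_i=D$.

Every inner block therefore equals $D$, and $r\le2$. If $r=1$, then (\ref{factor}) implies that $\mu$ divides $\theta^2d^*$, which is false. So $r=2$ and $D=D_1$.

\smallskip
\emph{Step 4: removing the end blocks.} By (\ref{factor}), the product $\phi_0\phi_2$ equals $\theta^2$ up to a power of $\lambda$. Both factors have bounded degree and value $1$ at $\lambda=1$. Their derivatives there are $|D_0|+1$ and $|D_2|+1$, which are unbounded, so neither is a monomial. Hence
\[ \phi_0=\lambda^{e}\vartheta,\qquad\phi_2=\lambda^{e'}\vartheta, \]
with bounded integers $e,e'$ and with $w=nt$.

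Now (\ref{transfer}) expresses $\mu^2I(K)$ as a linear combination of $\vartheta^2$, $\vartheta\bar\vartheta$ and $\bar\vartheta^2$. The coefficient of $\vartheta^2$ agrees with that in (\ref{target}), by (\ref{factor}). So does the coefficient of $\bar\vartheta^2$, by conjugation, and hence so does that of $\vartheta\bar\vartheta$. The two expressions therefore remain equal when $w$ is an independent variable.

An end block consisting of one vertex of weight $w$ has polynomial $\xi+w$. Replace $D_0$ and $D_2$ by two such vertices, change the sizes of the paths to $\ell_1+e$ and $\ell_2+e'$, and merge the twins again. We obtain a connected graph with polynomial $Q_L(F)$. By Lemma \ref{retract}, $F$ is graphic, which is the desired contradiction. $\qed$

\section{Proof of the main theorem}
\label{end}

We apply Proposition \ref{key} to the $13$ variables of $F_{\Omega,V}$ in turn. Two lemmas supply the irreducibility that it requires. For a polynomial $F=A+z_vB$, put
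\[ d_v(F)=\mu A^*+tB^*. \]

\begin{lemma}
\label{start}
The positive integers $N_v$ can be chosen so that $d_v(F_{\Omega,V})$ is irreducible in $\QQ[\lambda]$ for every $v\in V$.
\end{lemma}

\begin{proof}
By Hilbert's theorem, it suffices to prove irreducibility when the $N_u$ are variables. The polynomial $d_v(F_{\Omega,V})$ has degree one in each $N_u$ with $u\ne v$, so its factors over $\QQ(\lambda)$ involve disjoint sets of variables. If $u$ and $u'$ are not adjacent in $\Omega$, then the coefficient of $N_uN_{u'}$ is zero, while those of $1$, $N_u$ and $N_{u'}$ are not. So $N_u$ and $N_{u'}$ occur in the same factor. The complement of the graph of $\Omega$ contains the Hamiltonian cycle
\[ c_+,\,b_1,\,a_2,\,b_3,\,a_1,\,b_2,\,a_3,\,c_-',\,q_2,\,q_3,\,q_1,\,c_-,\,c_+', \]
so it stays connected when $v$ is removed. Hence all the variables occur in one factor.

It remains to show that the coefficients have no common factor in $\QQ[\lambda]$. A facet not containing $v$ gives the coefficient $\mu t^4$, and a facet containing $v$ gives $(\mu+t)t^3$. The constant coefficient equals $\pm1$ wherever $t=0$. These three polynomials have no common root.
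\end{proof}

\begin{lemma}
\label{irred}
Let $G,H\in\ZZ[\lambda]$ be coprime, with $G(0)G(1)\ne0$, and let $L\ge1$. Then $Q_{L,n}(G+zH)$ is irreducible in $\QQ[\lambda,n]$.
\end{lemma}

\begin{proof}
For $w=nt$, the polynomials $y_{L+1}$ and $y_L$ are linear in $n$, and the determinant of their coefficients is $\pm t^{L+1}$. So $Q_{L,n}(G+zH)$ is quadratic in $n$, with discriminant
\[ t^{2L+2}(t^2H^2-4tG^2). \]
This vanishes to odd order at $\lambda=1$, so it is not a square in $\QQ(\lambda)$.

Suppose that $Q_{L,n}(G+zH)$ vanishes for all $n$ at some complex value of $\lambda$. If $t\ne0$ there, then the quadratic form (\ref{Q}) vanishes, so $G=H=0$ at that value. If $t=0$, then $G=0$ at $\lambda=0$ or $\lambda=1$. Both cases are excluded by the hypotheses.
\end{proof}

\noindent
{\em Proof of Theorem \ref{main}.}
Fix the $N_v$ as in Lemma \ref{start}. Call a pair $(\Delta,S)$, where $\Delta$ is a flag polytope and $S\subseteq V$ is a set of its vertices, \emph{good} if $F_{\Delta,S}$ is admissible and not graphic, and $d_v(F_{\Delta,S})$ is irreducible in $\QQ[\lambda]$ for all $v\in S$. By Proposition \ref{omega} and Lemma \ref{start}, the pair $(\Omega,V)$ is good.

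Let $(\Delta,S)$ be good and $u\in S$, and write $F=F_{\Delta,S}=A+z_uB$. Let $L$ and $n_0$ be given by Proposition \ref{key}, with $z=z_u$. Consider the pairs
\[ (G,H)=(A^*,B^*)\qquad\text{and}\qquad (G,H)=(d_v(A),d_v(B))\quad(v\in S\setminus\{u\}). \]
The corresponding polynomials $Q_{L,n}(G+zH)$ are $Q_{L,n}(F)^*$ and $d_v(Q_{L,n}(F))$.

In each case $G=\pm1$ at $\lambda=0$ and at $\lambda=1$. Moreover $G$ and $H$ are coprime. Indeed, a common factor would divide the irreducible polynomial
\[ d_u(F)=\mu A^*+tB^*,\qquad\text{respectively}\qquad d_v(F)=d_v(A)+N_ut\,d_v(B). \]
That polynomial would then divide $H$. But it has value $1$ at $\lambda=1$ and exceeds $H>0$ at $\lambda=2$, contradicting (\ref{gauss}).

By Lemma \ref{irred} and Hilbert's theorem, there is an integer $n\ge\max(n_0,1)$ for which all these polynomials are irreducible in $\QQ[\lambda]$. Then $Q_{L,n}(F)^*$ is also irreducible in $\QQ[t]$, so $Q_{L,n}(F)$ is not graphic by Proposition \ref{key}. Lemma \ref{operation} now gives a good pair $(\Delta',S\setminus\{u\})$.

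After $13$ steps we reach a good pair $(\Delta,\emptyset)$. The polynomial $\gamma(\Delta)=F_{\Delta,\emptyset}$ has nonnegative coefficients and is not the independence polynomial of any graph. In other words, the $\gamma$-vector of the flag polytope $\Delta$ is not the $f$-vector of any flag complex. $\qed$

\end{document}
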